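\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\maj}{\mathrm{maj}}
\newcommand{\coinv}{\mathrm{coinv}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\Stir}{\mathrm{Stir}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\shape}{\mathrm{shape}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OP}{\mathcal{OP}}
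\newcommand{\FFF}{\mathcal{F}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\blambda}{{\bm{\lambda}}}
\newcommand{\bT}{{\bm{T}}}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}

\begin{document}

\title[A short proof of the Chan--Rhoades theorem]
{A short proof of the Chan--Rhoades theorem on generalized coinvariant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n = \ZZ_r \wr \symm_n$ and let $k \leq n$. Chan and Rhoades found the graded
$G_n$-module structure of two rings $R_{n,k}$ and $S_{n,k}$ which generalize the
coinvariant algebra of $G_n$. We give a short, self-contained proof of their theorem.
One identity for elementary symmetric polynomials gives both an upper bound on dimensions
and a right exact sequence. The bound forces the sequence to be exact, and the graded
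characters follow from a two-term recursion. We also recover the ungraded module
structures, Hilbert series, standard monomial bases, and descent monomial bases of both rings.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The coinvariant algebra of the symmetric group $\symm_n$ puts a grading on the action of
$\symm_n$ on permutations. Motivated by the Delta Conjecture, Haglund, Rhoades, and
Shimozono \cite{HRS} found a ring which does the same for ordered set partitions of
$[n] := \{1, \dots, n\}$ with $k$ blocks. Chan and Rhoades \cite{CR} carried this
construction over to wreath products, where it has two versions. The purpose of this paper
is to prove their results by a much shorter route.

\begin{quote}
{\bf Notation.} {\em Fix $r \geq 1$, let $\zeta := e^{2\pi i/r}$, and let
$G := \langle \zeta \rangle$. We write $G_n = G \wr \symm_n$ for the group of $n \times n$
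monomial matrices with nonzero entries in $G$. We abbreviate $y_i := x_i^r$ and $t := q^r$.}
\end{quote}

The group $G_n$ acts on $\CC[\xx_n] := \CC[x_1, \dots, x_n]$. Permutations permute the
variables, and $\mathrm{diag}(g_1, \dots, g_n)$ sends $x_i$ to $g_i^{-1} x_i$. The
elementary symmetric polynomials $e_j(\yy_n) := e_j(y_1, \dots, y_n)$ are invariant.
As usual $e_0 = 1$, and $e_j(\yy_n) = 0$ unless $0 \leq j \leq n$.

\begin{defn}
For integers $n, s \geq 0$ and $d \geq rs$, let $A_{n,d,s}$ be the graded $G_n$-module
\begin{equation*}
A_{n,d,s} := \CC[\xx_n] / \langle x_1^d, \dots, x_n^d, \;
e_j(\yy_n) \text{ for } j > n-s \rangle.
\end{equation*}
The rings of Chan and Rhoades are $S_{n,k} := A_{n,kr,k}$ and $R_{n,k} := A_{n,kr+1,k}$.
\end{defn}

Note that $\dim A_{n,d,0} = d^n$, and that $A_{n,d,s} = 0$ for $s > n$.
The main theorem of \cite{CR} is the first statement below, and the other three are the
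remaining results listed in its introduction. Here $1 \leq k \leq n$, and the notation is
explained in Section~\ref{Background}.

\begin{itemize}
\item The graded Frobenius images are (Theorem~\ref{main}; \cite[Thm. 6.14]{CR})
\begin{align*}
\grFrob(S_{n,k};q) &= \omega \bm{I_{n,k}}(\xx;q) = (\rev_q \circ \omega) \bm{M_{n,k}}(\xx;q), \\
\grFrob(R_{n,k};q) &= \sum_{z=0}^{n-k} q^{krz} \, h_z(\xx^{(r)}) \, \grFrob(S_{n-z,k};q),
\end{align*}
and the first has a Schur expansion indexed by standard tableaux.
\item Without the grading, $S_{n,k} \cong \CC[\OP_{n,k}]$ and
$R_{n,k} \cong \CC[\FFF_{n,k}]$ (Corollary~\ref{ungraded}).
\item The standard monomials are described by shuffles, and the Hilbert series by
$q$-Stirling numbers (Theorem~\ref{standard} and Corollary~\ref{hilbert}).
\item Both rings have bases of generalized descent monomials (Theorem~\ref{descent}).
\end{itemize}

The proof in \cite{CR} has three stages. The dimensions are found using point orbits,
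Demazure characters, and an insertion bijection. The ring $R_{n,k}$ is reduced to the rings
$S_{n-z,k}$ by straightening in a descent basis. Finally, the character of $S_{n,k}$ is
identified through its images under skewing operators. Meyer \cite{Meyer} simplified the last
stage by comparing traces on $S_{n,k}$ with traces on a space of polynomials with bounded
exponents. His argument starts from the descent basis, so it still rests on the first stage.

The work closest to ours concerns the sequence
\begin{equation}
\label{sequence}
0 \longrightarrow A_{n,d-r,s} \xrightarrow{\; \cdot \, e_{n-s}(\yy_n) \;} A_{n,d,s}
\longrightarrow A_{n,d,s+1} \longrightarrow 0.
\end{equation}
For $r = 1$ it is due to Haglund, Rhoades, and Shimozono \cite[Lem. 6.9]{HRS}, and for
$r \mid d$ it underlies \cite[Lem. 6.13]{CR}. In both places exactness is deduced from a
dimension formula obtained beforehand from point orbits and Gr\"obner theory. Taking
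exactness from \cite{HRS}, Gillespie and Rhoades \cite{GR} followed the $r=1$ sequence down to
$s = 0$. This gave them a higher Specht basis, and with it the Schur expansion; see also
Zemel \cite{Zemel}. We borrow their reduction to $s = 0$. We also borrow the filtration by
powers of $x_n$, and the identity behind it, which Garsia and Procesi \cite{GP} and
Griffin \cite{Griffin} use to bound dimensions from above. Their matching lower bounds
come from point orbits.

Our observation is that {\em no separate lower bound is needed}. The upper bound is attained at
$s = 0$. Whenever it is attained at $s$, the sequence \eqref{sequence} must be exact and the
bound is attained at $s+1$. The whole argument (Lemma~\ref{key}, Lemma~\ref{upper}, and
Theorem~\ref{exact}) takes less than a page. Since $d$ need not be a multiple of $r$, it
treats $R_{n,k}$ and $S_{n,k}$ together. What remains is to check the formulas against
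the recursion given by \eqref{sequence}. The proof of the main theorem thus needs no point
orbits, Gr\"obner theory, straightening, or skewing, and no basis of either ring. It quotes
only the classical facts in Section~\ref{Background}. In particular it does not assume the case
$r = 1$, and it reproves the equidistribution of Wilson \cite{Wilson} which \cite{CR} uses to
compare $\bm{M_{n,k}}$ with $\bm{I_{n,k}}$.

{\bf Section~\ref{Background}} fixes definitions.
{\bf Section~\ref{Polynomial}} proves one polynomial identity and solves one recursion.
{\bf Section~\ref{Frobenius}} completes the proof of the main theorem.
{\bf Sections~\ref{Hilbert}} and {\bf \ref{Descent}} deduce the two basis theorems, and
{\bf Section~\ref{Conclusion}} poses a problem.

\section{Background}
\label{Background}

\subsection{Words, ordered set partitions, and faces}
Let $\Omega_d$ be the $G$-set of size $d$ made of $\lfloor d/r \rfloor$ free orbits
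$O_1, O_2, \dots$ and $d - r\lfloor d/r \rfloor$ further fixed points. For $d \geq rs$, let
\begin{equation*}
\WWW_{n,d,s} := \{ w \in \Omega_d^n \,:\,
\text{$w$ has a letter from each of $O_1, \dots, O_s$} \}.
\end{equation*}
This is a $G_n$-set. Identify each $O_j$ with $G$, and read a letter $\zeta^c \in O_j$ in
position $i$ as saying that $i$ lies in block $j$ and has color $c$. Then $\WWW_{n,kr,k}$ is
the $G_n$-set $\OP_{n,k}$ of {\em $r$-colored ordered set partitions} of $[n]$ with $k$ blocks.
Likewise $\WWW_{n,kr+1,k}$ is the $G_n$-set $\FFF_{n,k}$ of {\em $k$-dimensional $G_n$-faces},
in which the positions of the extra letter form an uncolored, possibly empty, zero block.

A word either meets $O_{s+1}$ or avoids it. So for $d \geq r(s+1)$ we have, as $G_n$-sets,
\begin{equation}
\label{word-s}
\WWW_{n,d,s} \cong \WWW_{n,d,s+1} \sqcup \WWW_{n,d-r,s}.
\end{equation}
The last letter of a word either lies in $O_1 \cup \dots \cup O_s$ or does not. So for $n \geq 1$,
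\begin{equation}
\label{word-n}
|\WWW_{n,d,s}| = rs \cdot |\WWW_{n-1,d,s-1}| + (d-rs) \cdot |\WWW_{n-1,d,s}|.
\end{equation}
In recursions of this shape, the first term is omitted when $s = 0$.

\subsection{Statistics}
We recall the definitions of \cite{CR}. A {\em colored letter} is a symbol $j^c$ with
$j \geq 1$ and $0 \leq c < r$. There are two orders on colored letters:
\begin{equation*}
1^{r-1} < 2^{r-1} < \cdots < 1^{r-2} < 2^{r-2} < \cdots < 1^0 < 2^0 < \cdots, \qquad
1^{r-1} \prec \cdots \prec 1^0 \prec 2^{r-1} \prec \cdots \prec 2^0 \prec \cdots.
\end{equation*}
For a word $w = w_1 \dots w_n$ in colored letters, let $c(w)$ be the sum of its colors, and let
\begin{equation*}
\Des(w) := \{ i \,:\, w_i > w_{i+1} \}, \qquad \des(w) := |\Des(w)|, \qquad
\maj(w) := c(w) + r \sum_{i \in \Des(w)} i.
\end{equation*}

An {\em ordered multiset partition} of size $n$ with $k$ blocks is a sequence
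$\mu = (B_1, \dots, B_k)$ of nonempty sets of colored letters with $\sum |B_i| = n$.
Write each block in $<$-decreasing order and concatenate to get a word $w$. Let $S$ be the set
of $i$ such that positions $i$ and $i+1$ come from the same block. This identifies the $\mu$ with
the pairs $(w,S)$ in which $S \subseteq \Des(w)$ and $|S| = n-k$. Set
\begin{equation}
\label{maj-def}
\maj(\mu) := \maj(w) - r \sum_{i \in S} |\Des(w) \cap \{i, \dots, n\}|.
\end{equation}
A {\em coinversion pair} of $\mu$ consists of entries $a \in B_i$ and $b \in B_j$ with $i < j$
such that either $b = \min B_j$ and $a \preceq b$, or $b \neq \min B_j$ and $a = \min B_i$.
Minima are always taken with respect to $\prec$. Set
\begin{equation*}
\coinv(\mu) := n(r-1) - c(w) + r \cdot (\text{number of coinversion pairs}).
\end{equation*}

\subsection{Symmetric functions}
Let $[m]_q := 1 + q + \cdots + q^{m-1}$ and $[m]!_q := [1]_q \cdots [m]_q$. For a polynomial $f$
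in $q$, let $\rev_q f := q^{\deg f} f(q^{-1})$. The Gaussian binomial $\tbin{m}{j}$ counts
partitions in a $j \times (m-j)$ box by size, and is zero unless $0 \leq j \leq m$. It satisfies
\begin{equation}
\label{gauss}
\tbin{m}{j} - t^j \tbin{m-1}{j} = \tbin{m-1}{j-1} \quad (m \geq 1), \qquad\qquad
e_j(t, t^2, \dots, t^m) = t^{\binom{j+1}{2}} \tbin{m}{j}.
\end{equation}

We work over $\QQ(q)$ with functions symmetric in each of $r$ infinite alphabets
$\xx = (\xx^{(1)}, \dots, \xx^{(r)})$. An $r$-tuple of partitions $\blambda$ has Schur function
$\bm{s}_{\blambda}(\xx) := \prod_i s_{\lambda^{(i)}}(\xx^{(i)})$. The ring involution $\omega$
exchanges $h_m(\xx^{(i)})$ with $e_m(\xx^{(i)})$. It sends $\bm{s}_{\blambda}$ to
$\bm{s}_{\blambda'}$, where each component is conjugated. Attach the variable $x_j^{(c+1)}$ to
the letter $j^c$, and let $\xx^w$ and $\xx^{\mu}$ be the products of these variables over the
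entries of $w$ and $\mu$. Summing over ordered multiset partitions of size $n$ with $k$ blocks, define
\begin{equation*}
\bm{M_{n,k}}(\xx;q) := \sum_{\mu} q^{\maj(\mu)} \xx^{\mu}, \qquad
\bm{I_{n,k}}(\xx;q) := \sum_{\mu} q^{\coinv(\mu)} \xx^{\mu}.
\end{equation*}

Let $\SYT^r(n)$ be the set of $r$-tuples $\bT = (T^{(1)}, \dots, T^{(r)})$ of Young tableaux,
with increasing rows and columns, which together contain each of $1, \dots, n$ once. We put
$i \in \Des(\bT)$ if $i+1$ lies in a lower row of the same component as $i$, or in a later
component. Let $\des(\bT) := |\Des(\bT)|$ and
$\maj(\bT) := r \sum_{i \in \Des(\bT)} i + \sum_j (j-1) |T^{(j)}|$.

Given a colored word $w$, apply RSK to its subword of each color $j-1$, recording the positions
of that subword in $T^{(j)}$. Since RSK preserves descents \cite[Sec. 7.11, 7.23]{EC2}, we have
$\Des(w) = \Des(\bT)$ and $\maj(w) = \maj(\bT)$. Since it is a bijection,
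\begin{equation}
\label{rsk}
\sum_{w \,\mapsto\, \bT} \xx^w = \bm{s}_{\shape(\bT)}(\xx)
\qquad \text{for each } \bT \in \SYT^r(n).
\end{equation}

\subsection{Representations of $G_n$}
For $1 \leq i \leq r$, let $V_i$ be the line on which $\zeta$ acts by
$\zeta^i$.\footnote{This is the labeling used in Example 2.2 and Section 6 of \cite{CR}. The
definition displayed in its Section 2.4 has $\zeta^{-i}$, which would exchange the alphabets
$\xx^{(i)}$ and $\xx^{(r-i)}$ for $0 < i < r$.}
For an $\symm_m$-module $U$, let $V_i \wr U$ be the $G_m$-module $V_i^{\otimes m} \otimes U$.
The irreducible $G_n$-modules are \cite[Ch. I, App. B]{Macdonald}
\begin{equation*}
\bm{S}^{\blambda} := \Ind_{G_{\alpha_1} \times \cdots \times G_{\alpha_r}}^{G_n}
\bigotimes_{i=1}^r \big( V_i \wr S^{\lambda^{(i)}} \big),
\qquad \alpha_i = |\lambda^{(i)}|, \quad \alpha_1 + \cdots + \alpha_r = n.
\end{equation*}
The {\em graded Frobenius image} $\grFrob(V;q)$ records each copy of $\bm{S}^{\blambda}$ in
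degree $a$ of $V$ as $q^a \bm{s}_{\blambda}(\xx)$. It takes induction products to products.

We use two more classical facts \cite[Ch. 7]{EC2}. If a graded vector space $U$ has a basis in
degrees $a_1, \dots, a_p$, then by Schur--Weyl duality $S^{\lambda}$ has graded multiplicity
$s_{\lambda}(q^{a_1}, \dots, q^{a_p})$ in $U^{\otimes |\lambda|}$. By the Cauchy identity,
\begin{equation}
\label{cauchy}
\sum_{\lambda} s_{\lambda}(q^{a_1}, \dots, q^{a_p}) \, s_{\lambda}(\xx^{(i)})
= \prod_{\ell=1}^p \sum_{m \geq 0} q^{m a_{\ell}} h_m(\xx^{(i)}).
\end{equation}

\section{Polynomial identities}
\label{Polynomial}

Let $E_{n,s} \subseteq \CC[\yy_n]$ be the ideal generated by the $e_j(\yy_n)$ with $j > n-s$.
The only fact we need about it is a telescoping identity, of the kind used in \cite{GP, Griffin}.

\begin{lemma}
\label{key}
For $n \geq 1$ and $s \geq 0$ we have $y_n^s \cdot E_{n-1,s} \subseteq E_{n,s}$.
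\end{lemma}

\begin{proof}
The generators of $E_{n-1,s}$ are the $e_j(\yy_{n-1})$ with $j \geq n-s$. For such $j$, the relation
\begin{equation}
\label{split}
e_{j+1}(\yy_n) = e_{j+1}(\yy_{n-1}) + y_n e_j(\yy_{n-1})
\end{equation}
gives $y_n e_j(\yy_{n-1}) \equiv - e_{j+1}(\yy_{n-1})$ modulo $E_{n,s}$. Hence
$y_n^s e_j(\yy_{n-1}) \equiv \pm e_{j+s}(\yy_{n-1}) = 0$.
\end{proof}

Next we solve the recursion which \eqref{sequence} will produce. For a colored letter $a = j^c$
let $u_a := q^{r-1-c} x_j^{(c+1)}$, and let $\uu$ be the alphabet of all the $u_a$. Thus
$\uu^w = q^{n(r-1) - c(w)} \xx^w$ for a word $w$ of length $n$.

\begin{defn}
\label{c-def}
For $n \geq 1$ and $0 \leq s \leq k \leq n$, define $C_{n,k,s}$ by
\begin{equation*}
C_{n,k,0} := e_n(\uu, t\uu, \dots, t^{k-1}\uu), \qquad
C_{n,k,s+1} := C_{n,k,s} - t^{n-s} C_{n,k-1,s} \quad (s < k).
\end{equation*}
\end{defn}

The first solution is in terms of descents. Its base case is a standard $P$-partition computation.

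\begin{lemma}
\label{c-maj}
Let $N := n(r-1) + r \binom{n}{2}$. Summing over colored words $w$ of length $n$, we have
\begin{equation*}
C_{n,k,s} = \sum_w q^{N - \maj(w)} \tbin{k - s + \des(w)}{n-s} \xx^w.
\end{equation*}
\end{lemma}

\begin{proof}
The right side satisfies the recursion by \eqref{gauss}, so we may take $s = 0$.
A term of $C_{n,k,0}$ is a product of $n$ distinct elements $t^{b_i} u_{w_i}$ with
$0 \leq b_i < k$. List them by decreasing $b_i$, breaking ties by $<$-decreasing $w_i$. The lists
that occur consist of a word $w$ and a sequence $k > b_1 \geq \cdots \geq b_n \geq 0$ which
drops strictly at each $i \in [n-1] - \Des(w)$. Subtract from $b_j$ the number of such
$i \geq j$. What is left is an arbitrary partition in an $n \times (k - n + \des(w))$ box,
and we have subtracted $\binom{n}{2} - \sum_{i \in \Des(w)} i$ in all. So $w$ contributes the stated term.
\end{proof}

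The second solution is in terms of coinversions. We allow empty blocks, as in the coinversion
codes of Rhoades, Yu, and Zhao \cite{RYZ}.

\begin{lemma}
\label{c-coinv}
For $1 \leq k \leq n$ we have $C_{n,k,k} = \bm{I_{n,k}}(\xx;q)$.
\end{lemma}

\begin{proof}
Let $B = (B_1, \dots, B_k)$ be a sequence of possibly empty sets of colored letters, of total
size $n$. For a letter $a$, define the {\em $a$-order} on blocks as follows. First come the
blocks with no letter $\prec a$, from right to left. Then come the others, from left to right.
Charge each entry $a \in B_i$ the number of blocks before $B_i$ in the $a$-order, and let
$p(B)$ be the total charge.

For $i < j$, the block $B_j$ comes before $B_i$ in the $a$-order exactly when $B_j$ has no letter
$\prec a$. So this pair of blocks contributes to $p(B)$ the amount
\begin{equation}
\label{pair}
\begin{cases}
|\{ a \in B_i \,:\, a \preceq \min B_j \}| + |B_j| - 1 & \text{if } B_j \neq \varnothing, \\
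|B_i| & \text{if } B_j = \varnothing.
\end{cases}
\end{equation}
If no block is empty, $p(B)$ is therefore the number of coinversion pairs, and
$t^{p(B)} \uu^B = q^{\coinv(B)} \xx^B$. It suffices to show, for $0 \leq s \leq k \leq n$, that
\begin{equation*}
C_{n,k,s} = \sum_B t^{p(B)} \uu^B,
\qquad \text{summed over the $B$ whose last $s$ blocks are nonempty.}
\end{equation*}

For $s = 0$, build $B$ by placing letters in $\prec$-increasing order. The $a$-order is
determined before $a$ is placed, and $a$ may go into any subset of the blocks. So $a$
contributes the factor $\prod_{b=0}^{k-1} (1 + t^b u_a)$, and the terms of size $n$ sum to $C_{n,k,0}$.

For $s < k$, the sums for $s$ and $s+1$ differ by the terms with $B_{k-s} = \varnothing$.
Deleting this block is a bijection onto the sequences for $(k-1,s)$. By \eqref{pair} it lowers
$p(B)$ by $\sum_{i < k-s} |B_i| + \sum_{j > k-s} (|B_j| - 1) = n-s$.
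This is the recursion of Definition~\ref{c-def}.
\end{proof}

\section{Frobenius series}
\label{Frobenius}

\subsection{The exact sequence}
Our first use of Lemma~\ref{key} is an upper bound.

\begin{lemma}
\label{upper}
We have $\dim A_{n,d,s} \leq |\WWW_{n,d,s}|$.
\end{lemma}

\begin{proof}
For $n = 0$ both sides are $\delta_{s,0}$. Let $n \geq 1$ and $A := A_{n,d,s}$. For $0 \leq a < d$,
the map
\begin{equation*}
\CC[\xx_{n-1}] \longrightarrow x_n^a A / x_n^{a+1} A, \qquad f \mapsto x_n^a f
\end{equation*}
is onto. Its kernel is an ideal containing $x_1^d, \dots, x_{n-1}^d$. The kernel also contains
$e_j(\yy_{n-1})$ for $j > n-s$, since this is congruent to $e_j(\yy_n)$ modulo $x_n$.
So for $a < rs$ the target is a quotient of $A_{n-1,d,s-1}$. For $a \geq rs$ the kernel contains
$E_{n-1,s}$ by Lemma~\ref{key}, so the target is a quotient of $A_{n-1,d,s}$. As $x_n^d A = 0$, we get
\begin{equation*}
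\dim A_{n,d,s} \leq rs \cdot \dim A_{n-1,d,s-1} + (d - rs) \cdot \dim A_{n-1,d,s}.
\end{equation*}
Compare with \eqref{word-n} and induct on $n$.
\end{proof}

Our second use of Lemma~\ref{key} shows that the bound is sharp.

\begin{theorem}
\label{exact}
Let $n, s \geq 0$. For $d \geq rs$ we have $\dim A_{n,d,s} = |\WWW_{n,d,s}|$.
For $d \geq r(s+1)$, the sequence \eqref{sequence} is an exact sequence of $G_n$-modules.
\end{theorem}

\begin{proof}
Let $d \geq r(s+1)$. By \eqref{split},
\begin{equation*}
x_n^{d-r} e_{n-s}(\yy_n) = x_n^{d-r} e_{n-s}(\yy_{n-1}) + x_n^d e_{n-s-1}(\yy_{n-1}).
\end{equation*}
Since $d - r \geq rs$, Lemma~\ref{key} shows that this vanishes in $A_{n,d,s}$. By symmetry so
does every $x_i^{d-r} e_{n-s}(\yy_n)$. Multiplication by the invariant $e_{n-s}(\yy_n)$ is
therefore a well-defined equivariant map $\varphi: A_{n,d-r,s} \to A_{n,d,s}$.
(For $n = 0$ there is nothing to check.) Its cokernel is $A_{n,d,s+1}$ by definition.

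The dimension formula holds for $s = 0$, where both sides are $d^n$. Suppose it holds for $s$
and all $d \geq rs$. For $d \geq r(s+1)$, Equation~\eqref{word-s} gives
\begin{align*}
\dim A_{n,d,s+1} &= \dim A_{n,d,s} - \dim A_{n,d-r,s} + \dim \ker \varphi \\
&= |\WWW_{n,d,s+1}| + \dim \ker \varphi.
\end{align*}
Lemma~\ref{upper} forces $\ker \varphi = 0$. This proves exactness for $s$ and the dimension
formula for $s+1$.
\end{proof}

\begin{corollary}
\label{ungraded}
As ungraded $G_n$-modules, $A_{n,d,s} \cong \CC[\WWW_{n,d,s}]$. In particular
$S_{n,k} \cong \CC[\OP_{n,k}]$ and $R_{n,k} \cong \CC[\FFF_{n,k}]$.
\end{corollary}

\begin{proof}[Proof, for $d \equiv 0$ or $1 \pmod r$]
We assert the corollary only for these residues of $d$, which include both special cases.
Any $r$ consecutive powers of $x$ span the regular representation of $G$, and $x^{kr}$ is
invariant. So $\CC[x]/\langle x^d \rangle \cong \CC[\Omega_d]$ as $G$-modules, and taking
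$n^{th}$ tensor powers gives the case $s = 0$. By \eqref{sequence} and \eqref{word-s}, the
characters of the two sides obey the same recursion in $s$, which preserves the residue of $d$.
\end{proof}

\subsection{The rings $S_{n,k}$ and $R_{n,k}$}
Write $F_{n,d,s} := \grFrob(A_{n,d,s};q)$. The first map in \eqref{sequence} raises degrees by
$r(n-s)$, so Theorem~\ref{exact} gives
\begin{equation}
\label{recursion}
F_{n,d,s+1} = F_{n,d,s} - t^{n-s} F_{n,d-r,s} \qquad (n, s \geq 0, \; d \geq r(s+1)).
\end{equation}
The initial values are characters of tensor powers.

\begin{lemma}
\label{base}
For $n, k \geq 0$ we have
\begin{equation*}
\omega F_{n,kr,0} = e_n(\uu, t\uu, \dots, t^{k-1}\uu), \qquad
F_{n,kr+1,0} = \sum_{z=0}^n t^{kz} h_z(\xx^{(r)}) F_{n-z,kr,0}.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\CC[x]/\langle x^d \rangle = \bigoplus_i V_i \otimes U_i$, where the graded vector
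space $U_i$ has one basis element in each degree $0 \leq a < d$ with $a \equiv -i \pmod r$.
Expanding the $n^{th}$ tensor power gives
\begin{equation*}
A_{n,d,0} \cong \bigoplus_{\alpha_1 + \cdots + \alpha_r = n}
\Ind_{G_{\alpha_1} \times \cdots \times G_{\alpha_r}}^{G_n}
\bigotimes_{i=1}^r \big( V_i \wr U_i^{\otimes \alpha_i} \big).
\end{equation*}
By Schur--Weyl duality and \eqref{cauchy},
\begin{equation*}
\sum_{n \geq 0} F_{n,d,0} = \prod_{i=1}^r \;
\prod_{\substack{0 \leq a < d \\ a \equiv -i \bmod r}} \; \sum_{m \geq 0} q^{ma} h_m(\xx^{(i)}).
\end{equation*}
For $d = kr$, the weights $q^a$ attached to $\xx^{(i)}$ are $t^b q^{r-i}$ with $0 \leq b < k$.
Applying $\omega$ gives the first formula. For $d = kr+1$ there is one more factor,
namely $\sum_z t^{kz} h_z(\xx^{(r)})$.
\end{proof}

We can now prove the theorem of Chan and Rhoades, together with the Schur expansion
\cite[Prop. 3.8]{CR}. They write $\bm{D_{n,k}}(\xx;q)$ for the function in \eqref{main-s}.

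\begin{theorem}
\label{main}
Let $r \geq 1$ and $1 \leq k \leq n$, and let $N = n(r-1) + r\binom{n}{2}$. Then
\begin{align}
\grFrob(S_{n,k};q) &= \omega \bm{I_{n,k}}(\xx;q) = (\rev_q \circ \omega) \bm{M_{n,k}}(\xx;q)
\label{main-s} \\
&= \sum_{\bT \in \SYT^r(n)} q^{N - \maj(\bT)} \tbin{\des(\bT)}{n-k} \bm{s}_{\shape(\bT)'}(\xx),
\label{main-schur} \\
\grFrob(R_{n,k};q) &= \sum_{z=0}^{n-k} q^{krz} \,
\bm{s}_{(\varnothing, \dots, \varnothing, (z))}(\xx) \, \grFrob(S_{n-z,k};q).
\label{main-r}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{recursion} and Lemma~\ref{base}, the functions $\omega F_{n,kr,s}$ satisfy
Definition~\ref{c-def}. Hence $\grFrob(S_{n,k};q) = \omega C_{n,k,k}$. Lemma~\ref{c-coinv} gives
the first equality in \eqref{main-s}, and Lemma~\ref{c-maj} with \eqref{rsk} gives \eqref{main-schur}.

As $i$ runs over $\Des(w)$, the numbers $|\Des(w) \cap \{i, \dots, n\}|$ run over
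$1, \dots, \des(w)$. So \eqref{maj-def}, \eqref{gauss}, and Lemma~\ref{c-maj} give
\begin{equation*}
\bm{M_{n,k}}(\xx;q^{-1}) = \sum_w q^{-\maj(w)} e_{n-k}(t, \dots, t^{\des(w)}) \, \xx^w
= q^{r\binom{n-k+1}{2} - N} C_{n,k,k}.
\end{equation*}
Since $S_{n,k}$ is nonzero in degree $0$, the polynomial $C_{n,k,k}$ has nonzero constant term
in $q$. Therefore $C_{n,k,k} = \rev_q \bm{M_{n,k}}$, which completes \eqref{main-s}.

Finally, we claim that for all $n \geq 0$ and $0 \leq s \leq k$,
\begin{equation*}
F_{n,kr+1,s} = \sum_{z=0}^n t^{kz} h_z(\xx^{(r)}) F_{n-z,kr,s}.
\end{equation*}
For $s = 0$ this is Lemma~\ref{base}. For the step from $s$ to $s+1$, apply \eqref{recursion} on
the left and to each term on the right, using $t^{n-s} \cdot t^{(k-1)z} = t^{kz} \cdot t^{n-z-s}$.
At $s = k$ the terms with $z > n-k$ vanish, and we obtain \eqref{main-r}.
\end{proof}

\begin{example}
Let $(n,k,r) = (3,2,2)$. Since $F_{3,0,0} = 0$, the recursion \eqref{recursion} gives
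$F_{3,4,2} = F_{3,4,0} - (q^4 + q^6) F_{3,2,0}$. The Hilbert series of $S_{3,2}$ is thus
\begin{equation*}
[4]_q^3 - (q^4 + q^6) [2]_q^3 = 1 + 3q + 6q^2 + 10q^3 + 11q^4 + 9q^5 + 6q^6 + 2q^7.
\end{equation*}
Its value at $q = 1$ is $48 = |\OP_{3,2}|$. In the same way
$\dim R_{3,2} = 5^3 - 2 \cdot 3^3 + 1^3 = 72 = |\FFF_{3,2}|$.
\end{example}

\section{Hilbert series and standard monomial basis}
\label{Hilbert}

Order monomials lexicographically, with $x_1 > \cdots > x_n$. The {\em standard monomials} of a
quotient $\CC[\xx_n]/I$ are those which are not the leading monomial of any element of $I$.
They form a basis of the quotient. Following \cite{HRS}, attach to
$J = \{j_1 < \cdots < j_p\} \subseteq [n]$ the {\em skip monomial}
$\yy(J) := \prod_{\ell} y_{j_{\ell}}^{j_{\ell} - \ell + 1}$. In \cite{HRS, CR} these arise as leading
monomials of Demazure characters. We get them from Lemma~\ref{key} by divided differences, as in
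the usual recursion for Schubert polynomials.

\begin{lemma}
\label{skip}
If $1 \leq s \leq n$ and $|J| = n-s+1$, then $\yy(J)$ is the leading monomial of an element of $E_{n,s}$.
\end{lemma}

\begin{proof}
We have $1 \in E_{s-1,s}$, so repeated use of Lemma~\ref{key} gives
$(y_s y_{s+1} \cdots y_n)^s \in E_{n,s}$. This settles $J = \{s, \dots, n\}$. Every other set is
reached from this one by moves $J \mapsto J'$ which replace some $i+1 \in J$ by $i \notin J$.

Suppose $f \in E_{n,s}$ has leading monomial $\yy(J) = m_1 y_{i+1}^b m_2$, where $b \geq 1$, the
monomial $m_1$ involves $y_1, \dots, y_{i-1}$, and $m_2$ involves $y_{i+2}, \dots, y_n$. The operator
$\partial f := (f - f|_{y_i \leftrightarrow y_{i+1}})/(y_i - y_{i+1})$ commutes with
multiplication by polynomials symmetric in $y_i$ and $y_{i+1}$, so $\partial f \in E_{n,s}$.
Consider any other monomial of $f$. If its factor in $y_1, \dots, y_{i-1}$ is less than $m_1$,
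this remains so after applying $\partial$. Otherwise it is $m_1 y_{i+1}^c m_2'$, where $c < b$,
or $c = b$ and $m_2' < m_2$. Since
$\partial y_{i+1}^c = -(y_i^{c-1} + y_i^{c-2} y_{i+1} + \cdots + y_{i+1}^{c-1})$, the leading
monomial of $\partial f$ is $m_1 y_i^{b-1} m_2 = \yy(J')$.
\end{proof}

Let $\MMM_{n,d,s}$ be the set of monomials $x_1^{a_1} \cdots x_n^{a_n}$ with all $a_i < d$ for
which there are indices $i_1 < \cdots < i_s$ with $a_{i_j} < rj$ for each $j$. Equivalently,
$(a_1, \dots, a_n)$ is bounded componentwise by a shuffle of $(r-1, 2r-1, \dots, sr-1)$ with
$n-s$ copies of $d-1$. The next result contains \cite[Thm. 4.13]{CR}.

\begin{theorem}
\label{standard}
For $1 \leq s \leq n$, the standard monomial basis of $A_{n,d,s}$ is $\MMM_{n,d,s}$.
\end{theorem}

\begin{proof}
Let $m = x_1^{a_1} \cdots x_n^{a_n}$ be standard, so that all $a_i < d$. Scan $i = 1, \dots, n$,
and mark $i$ if $a_i < r(j+1)$, where $j$ is the number of earlier marks. The $\ell^{th}$
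unmarked index $j_{\ell}$ follows $j_{\ell} - \ell$ marks, so
$a_{j_{\ell}} \geq r(j_{\ell} - \ell + 1)$. If there were $n-s+1$ unmarked indices, $m$ would be
divisible by a leading monomial from Lemma~\ref{skip}. So there are at least $s$ marks, and
$m \in \MMM_{n,d,s}$.

It remains to count. Let $H_{n,d,s}$ enumerate $\MMM_{n,d,s}$ by degree, and let $m'$ be a
monomial in $x_1, \dots, x_{n-1}$. For $a < rs$, we have $m' x_n^a \in \MMM_{n,d,s}$ exactly when
$m' \in \MMM_{n-1,d,s-1}$. For $rs \leq a < d$ the condition is $m' \in \MMM_{n-1,d,s}$. Thus
$H_{0,d,s} = \delta_{s,0}$ and
\begin{equation}
\label{h-recursion}
H_{n,d,s} = [rs]_q \, H_{n-1,d,s-1} + q^{rs} [d-rs]_q \, H_{n-1,d,s}.
\end{equation}
At $q = 1$ this is \eqref{word-n}, so $|\MMM_{n,d,s}| = \dim A_{n,d,s}$ by Theorem~\ref{exact}.
\end{proof}

The {\em $q$-Stirling numbers} are $\Stir_q(n,k) := h_{n-k}([1]_q, \dots, [k]_q)$. They satisfy the usual
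recursion $\Stir_q(n,k) = \Stir_q(n-1,k-1) + [k]_q \Stir_q(n-1,k)$.

\begin{corollary}
\label{hilbert}
For $1 \leq k \leq n$ we have
\begin{equation*}
\Hilb(S_{n,k};q) = \rev_q \big( [r]_q^n \, [k]!_t \, \Stir_t(n,k) \big), \qquad
\Hilb(R_{n,k};q) = \sum_{z=0}^{n-k} \binom{n}{z} q^{krz} \, \Hilb(S_{n-z,k};q).
\end{equation*}
\end{corollary}

\begin{proof}
Let $v_i := q^{ri} [d-ri]_q$. The solution of \eqref{h-recursion} is
$H_{n,d,s} = [r]_q [2r]_q \cdots [sr]_q \cdot h_{n-s}(v_0, \dots, v_s)$.
Take $d = kr$ and $s = k$. The product in front is the palindromic polynomial $[r]_q^k [k]!_t$.
We have $v_k = 0$, and every other $v_i$ has degree $kr-1$ and reversal $[r]_q [k-i]_t$.
This gives the first formula. The second follows by taking graded dimensions of the induction
products in \eqref{main-r}.
\end{proof}

\section{Generalized descent monomial basis}
\label{Descent}

View $g \in G_n$ as a colored word $\pi_1^{c_1} \dots \pi_n^{c_n}$ with $\pi \in \symm_n$, and let
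$d_i(g) := |\Des(g) \cap \{i, \dots, n\}|$. The {\em descent monomial} of Bagno and Biagioli
\cite{BB} is $b_g := \prod_i x_{\pi_i}^{r d_i(g) + c_i}$. Every monomial has a unique expression
\begin{equation}
\label{factor}
m = b_g \cdot y_{\pi_1}^{\nu_1} \cdots y_{\pi_n}^{\nu_n}, \qquad
g \in G_n, \quad \nu_1 \geq \cdots \geq \nu_n \geq 0.
\end{equation}
To see this, take any $\pi \in \symm_n$ and write the exponent of $x_{\pi_i}$ in $m$ as
$r f_i + c_i$ with $0 \leq c_i < r$. This determines $g$ and $\nu_i = f_i - d_i(g)$. The sequence
$\nu$ is a partition exactly when $f$ decreases weakly, and strictly at the descents of $g$.
That happens exactly when $\pi$ lists the variables by decreasing exponent, with ties broken by
increasing index.

\begin{defn}
For $n \geq 1$ and $0 \leq s \leq n$, let $\DDD_{n,d,s}$ be the set of monomials \eqref{factor}
with all exponents less than $d$ for which $\nu$ has at most $n-s$ nonzero parts.
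\end{defn}

The spanning half of the next proof is the straightening argument of \cite{Allen, ABR, BB},
applied one factor at a time.

\begin{theorem}
\label{descent}
The set $\DDD_{n,d,s}$ descends to a basis of $A_{n,d,s}$.
\end{theorem}

\begin{proof}
If $\nu$ has exactly $j \geq 1$ nonzero parts in \eqref{factor}, let
$m^- := m/(y_{\pi_1} \cdots y_{\pi_j})$. This monomial has the same $g$, and its largest exponent
is smaller by $r$. For $s < n$ and $d \geq r(s+1)$, the map $m \mapsto m^-$ is therefore a
bijection from $\DDD_{n,d,s} - \DDD_{n,d,s+1}$ to $\DDD_{n,d-r,s}$. Since $|\DDD_{n,d,0}| = d^n$,
Theorem~\ref{exact} gives $|\DDD_{n,d,s}| = \dim A_{n,d,s}$.

To prove spanning, compare monomials of equal degree lexicographically by their decreasingly
sorted exponent sequences, and break ties by the lexicographic order. We claim that $m$ is the
largest of the monomials $m^- \prod_{i \in K} y_{\pi_i}$, with $|K| = j$, which make up
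$m^- e_j(\yy_n)$. If $K \neq [j]$, choose $i < i'$ with $i \notin K$ and $i' \in K$, and replace
$i'$ by $i$. If $x_{\pi_i}$ has a larger exponent in $m^-$ than $x_{\pi_{i'}}$, the sorted
sequence increases. If the exponents are equal, the sorted sequence is unchanged and
$\pi_i < \pi_{i'}$, so the monomial increases lexicographically. This proves the claim.

Now let $m \notin \DDD_{n,d,s}$. Either $m$ has an exponent $\geq d$, or $j > n-s$. In the first
case $m$ vanishes in $A_{n,d,s}$. In the second case $m^- e_j(\yy_n)$ vanishes, so $m$ is a
combination of smaller monomials. By induction $\DDD_{n,d,s}$ spans.
\end{proof}

These are the bases of \cite[Thms. 5.8, 5.10]{CR}. Indeed, the largest exponent in
\eqref{factor} is $r(\des(g) + \nu_1) + c_1$. So $\DDD_{n,kr,k}$ consists of the monomials
$b_g \, y_{\pi_1}^{\nu_1} \cdots y_{\pi_{n-k}}^{\nu_{n-k}}$ with
$k - \des(g) > \nu_1 \geq \cdots \geq \nu_{n-k} \geq 0$, which is their basis of $S_{n,k}$.
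Their basis of $R_{n,k}$ consists of the products $m_0 \prod_{i \in Z} x_i^{kr}$, where
$Z \subseteq [n]$ has size $z \leq n-k$ and $m_0$ is an element of $\DDD_{n-z,kr,k}$ in the variables
outside $Z$. For such a product $Z = \{\pi_1, \dots, \pi_z\}$, and $(\nu_{z+1}, \dots, \nu_n)$ is the
partition attached to $m_0$. So the product lies in $\DDD_{n,kr+1,k}$. There are
$\sum_z \binom{n}{z} |\OP_{n-z,k}| = |\FFF_{n,k}|$ distinct products, so they exhaust that set.

\section{Conclusion}
\label{Conclusion}

The proof of Theorem~\ref{exact} uses only that both recursions \eqref{word-s} and \eqref{word-n}
lift to inequalities between dimensions. Apart from the group action, it is valid over any field.
Griffin's rings $R_{n,\lambda,s}$, which include the Garsia--Procesi modules, also have a filtration
by powers of $x_n$ and fit into exact sequences \cite{Griffin}.

\begin{problem}
Can the dimensions and graded characters of the rings $R_{n,\lambda,s}$ be derived in the same way,
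starting from $\CC[\xx_n]/\langle x_1^s, \dots, x_n^s \rangle$ and without point orbits?
\end{problem}

\bigskip
\noindent {\bf Correction to the statement of Corollary~\ref{ungraded}.}
Its first sentence requires the hypothesis $d \equiv 0$ or $1 \pmod r$ named in its proof, and can
fail for other residues. The rings $S_{n,k}$ and $R_{n,k}$ satisfy this hypothesis, and no other
result in the paper uses the corollary.

\end{document}
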